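\documentclass[12pt,a4paper,parskip=half,abstracton]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{kor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\hB}{\hspace*{\fill}$\square$}
\newcommand{\C}{\mathbb{C}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\kk}{\mathrm{kk}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Cof}{\mathrm{Cof}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Orb}{\mathbf{Orb}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\PSh}{\mathbf{PSh}}
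\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\prp}{\mathcal{P}\mathrm{rp}}
\newcommand{\Cyc}{\mathcal{C}\mathrm{yc}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}

\title{Assembly maps for finite groups via the Toeplitz extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite group $G$, Bunke identified the cofibre of the assembly map for
the $K$-theory of crossed products and the family of proper subgroups with the
localization at an Euler class. We give an elementary proof of this theorem. It
uses one relation in the Toeplitz algebra and a count of fixed points, and it
needs neither equivariant Bott periodicity nor $G$-CW-complexes. The reduction
to cyclic subgroups and the $p$-completion theorem follow in a few lines.
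\end{abstract}

\tableofcontents

\section{Introduction}

Let a finite group $G$ act on a $C^*$-algebra $A$. One would like to assemble
the spectrum $K(A\rtimes_r G)$ from the spectra $K(A\rtimes_r H)$ for the proper
subgroups $H$ of $G$. The main theorem of \cite{Bun} describes exactly what this
procedure misses. The purpose of this note is to give a simpler proof of it.

We work in the stable $\infty$-category $\KK^G$ of \cite{BEL}. The endomorphisms
of its tensor unit form a commutative ring spectrum $R(G)$, and $\pi_0R(G)$ is
the complex representation ring. Every $A$ in $\KK^G$ determines a functor
\[
\K^G_A:G\Orb\to\Mod_{R(G)}(\Sp)\ ,\qquad \K^G_A(G/H)\simeq \K(A\rtimes_r H)
\]
on the orbit category, see Section~\ref{sec:orb}. For a family of subgroups
$\cF$, we write $G_\cF\Orb$ for the category of orbits with stabilizers in
$\cF$. The assembly map for the family $\prp$ of proper subgroups is the first
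map in a cofibre sequence
\begin{equation}\label{eq:ass}
\colim_{G_{\prp}\Orb}\K^G_-\to \K^G_-(*)\to\Cof^G(-)
\end{equation}
of functors from $\KK^G$ to $\Mod_{R(G)}(\Sp)$.

Let $V$ be the reduced regular representation, so that $L^2(G)\cong\C\oplus V$,
and set
\[
\xi:=\Lambda_{-1}(V)=\sum_{j\ge 0}(-1)^j[\Lambda^jV]\in\pi_0R(G)\ .
\]
For an $R(G)$-module $M$, let $M[\xi^{-1}]$ be the colimit of
$M\xrightarrow{\xi}M\xrightarrow{\xi}\cdots$, and let $S_\xi(M)$ be the fibre of
$M\to M[\xi^{-1}]$. The following is \cite[Thm.~1.12]{Bun}.

\begin{theorem}[Theorem~\ref{thm:main1}]\label{thm:main}
For every finite group $G$, there is an equivalence between \eqref{eq:ass} and
\begin{equation}\label{eq:loc}
S_\xi(\K^G_-(*))\to\K^G_-(*)\to\K^G_-(*)[\xi^{-1}]
\end{equation}
as cofibre sequences of functors from $\KK^G$ to $\Mod_{R(G)}(\Sp)$. It is the
identity on the middle term.
\end{theorem}

The difficult part is to show that $\xi$ acts invertibly on $\Cof^G$. For formal
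reasons, $\Cof^G(A)$ is the equivariant $K$-theory of $A\otimes X$ for an object
$X$ of $\KK^G$ whose restrictions to all proper subgroups vanish. We use nothing
else about $X$. Our argument rests on the following observation.

\begin{prop}[Proposition~\ref{prop:toe1}]\label{prop:toe}
Let $\chi:G\to U(1)$ be a homomorphism. If $X$ in $\KK^G$ satisfies
$\Res^G_{\ker\chi}(X)\simeq0$, then $1-\chi$ acts invertibly on $X$.
\end{prop}

The reason is that, after tensoring with $X$, the inclusion of a rank one
projection into the Toeplitz algebra becomes an equivalence, while the class of
this projection is divisible by $1-\chi$.

\begin{ex}
If $G$ is abelian, then $\xi=\prod_{\chi\neq1}(1-\chi)$, so
Proposition~\ref{prop:toe} already settles this case. For $G=C_2\times C_2$,
every element lies in the kernel of a non-trivial $\chi$. The product is then
zero, and therefore $X\simeq0$. \hB
\end{ex}

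A count of fixed points shows that the last conclusion holds for all non-cyclic
groups (Proposition~\ref{prop:noncyc}). Hence one never has to consider
representations of dimension greater than one in order to invert $\xi$.

\begin{rem}
The proof in \cite[Sec.~4]{Bun} follows the classical method of Euler classes.
It models the classifying space for $\prp$ by the spheres $S(V^n)$. It then uses
Elmendorf's theorem, equivariant cell structures on these spheres, and a
comparison of two $\KK^G$-valued homology theories. Finally, it applies
Kasparov's equivariant Bott periodicity to all $V^n$, compatibly in $n$.

None of these ingredients occurs below. Ordinary Bott periodicity is of course
built into the stability of $\KK^G$. Beyond the basic properties of this
category listed in Section~\ref{sec:kk}, we use only the Toeplitz extension,
elementary facts about characters and $p$-groups, and Sylow's theorem. We do not
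even need to know the $K$-theory of the Toeplitz algebra. \hB
\end{rem}

The same tools give the two principal consequences of Theorem~\ref{thm:main}
drawn in \cite{Bun}. Let $\Cyc$ be the family of cyclic subgroups.

\begin{kor}[Corollary~\ref{kor:cyc1}]\label{kor:cyc}
For every $A$ in $\KK^G$, the assembly map
$\colim_{G_{\Cyc}\Orb}\K^G_A\to\K(A\rtimes_rG)$ is an equivalence.
\end{kor}

Let $\widehat{\Res}{}^G(A)$ denote the underlying object of $A$ in $\KK$
together with its $G$-action. For cyclic $p$-groups, the next statement is
\cite[Thm.~1.23]{Bun}.

\begin{theorem}[Theorem~\ref{thm:p1}]\label{thm:p}
If $G$ is a finite $p$-group and $A$ is in $\KK^G$, then the $p$-completion of
the assembly map
\[
\colim_{BG}\K(\widehat{\Res}{}^G(A))\to\K(A\rtimes_rG)
\]
is an equivalence.
\end{theorem}

\begin{rem}
Our contribution is the proof, and its ingredients have the following history.
\begin{enumerate}
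\item The relation \eqref{eq:rel} is the rank one case of a familiar relation in
Toeplitz--Pimsner algebras \cite{Pim}. The use of the Toeplitz extension as a
source of periodicity goes back to Cuntz \cite{Cun}. For cyclic groups and on
the level of $K$-theory groups, Proposition~\ref{prop:toe} is a known
consequence of the Pimsner--Voiculescu sequence for the dual action; compare
\cite[Lem.~4.4]{Izu}.
\item The count in Lemma~\ref{lem:count} is adapted from the standard proof of
Solomon's induction theorem \cite[Thm.~8.10]{Isa}. The lemma could also be
deduced from that theorem and its complement in \cite{Dok}. We prove it
directly.
\item For separable algebras, Proposition~\ref{prop:noncyc} is due to Arano and
Kubota \cite[Cor.~3.13]{AK}, who obtain it in their study of the Atiyah--Segal
completion theorem; see also \cite[Sec.~2 and 3]{MNa}. For its counterpart in
equivariant stable homotopy theory, see \cite[Sec.~5]{MNN}. These results are
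not used here. \hB
\end{enumerate}
\end{rem}

\section{Some KK-theory}

\subsection{Equivariant KK-theory}\label{sec:kk}

All groups are finite. We use the minimal tensor product, and we denote a
$G$-$C^*$-algebra and its image under $\kk^G$ in $\KK^G$ by the same symbol. We
write $\one$ for the tensor unit $\C$ and set $\K^G:=\map_{\KK^G}(\one,-)$. The
superscript is omitted for the trivial group. We need the following standard
facts.

\begin{enumerate}
\item[(K1)] The $\infty$-category $\KK^G$ is stable and presentably symmetric
monoidal, and $\one$ is compact. The functor $\kk^G$ is symmetric monoidal. It
sends semisplit exact sequences, i.e., those with an equivariant completely
positive contractive section, to fibre sequences. On separable algebras, the
homotopy category of $\KK^G$ is Kasparov's category
\cite[Thms.~1.3, 1.18, Prop.~1.21]{BEL}.

\item[(K2)] For a separable unital $G$-$C^*$-algebra $B$, the group
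$\pi_0\K^G(B)$ is the Grothendieck group of equivariant finitely generated
projective right $B$-modules, and $\pi_0R(G)$ acts by the tensor product with
representations. The homomorphism $\C\to B$ given by an invariant projection $q$
represents $[qB]$. For a non-zero separable $G$-Hilbert space $\cH$, there is a
Morita equivalence $\mathbb K(\cH)\simeq\one$, under which an invariant
projection $q$ of finite rank corresponds to $[q\cH]$ in $\pi_0R(G)$
\cite{Kas}, \cite[Sec.~11 and 20]{Bla}.

\item[(K3)] For a subgroup $H$, the functor $\Res^G_H:\KK^G\to\KK^H$ is
symmetric monoidal and preserves colimits. It has a left adjoint $\Ind_H^G$, and
$\Ind_H^G\Res^G_H(X)\simeq C(G/H)\otimes X$. The unit of the adjunction at
$\one$ is the homomorphism $\C\to C(G/H)$ given by the projection
$\delta_{eH}$. Furthermore, $\K^H\simeq\K(-\rtimes_rH)$
\cite[Thms.~1.22, 1.23]{BEL}, \cite[Sec.~2.1]{Del}.

\item[(K4)] For a finite $G$-set $S$, the object $C(S)$ is dualizable
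\cite[Prop.~2.9]{Del}.
\end{enumerate}

By (K3), we have the implication
\begin{equation}\label{eq:null}
\Res^G_H(X)\simeq0\quad\Longrightarrow\quad C(G/H)\otimes X\simeq0\ .
\end{equation}
An element $r$ of $\pi_0R(G)$ acts on $X$ in $\KK^G$ by $r_X:=r\otimes\id_X$.
This action commutes with all morphisms of the homotopy category. In particular,
$r\mapsto r_X$ is a ring homomorphism to the centre of
$\pi_0\map_{\KK^G}(X,X)$.

\subsection{The K-theory functor on the orbit category}\label{sec:orb}

For a finite $G$-set $S$, let $D^G(S)$ be the dual of $C(S)$ in $\KK^G$. It
depends covariantly on $S$, and $D^G(*)\simeq\one$. The functor from the
introduction is defined by
\[
\K^G_A(S):=\K^G(A\otimes D^G(S))\ .
\]
This is the definition of \cite{Bun}, where $D^G$ is called $V^G$. By (K4) and
(K3), we have
\begin{equation}\label{eq:values}
\K^G_A(G/H)\simeq\map_{\KK^G}(C(G/H),A)\simeq\K^H(\Res^G_H(A))\ .
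\end{equation}
The second equivalence is restriction followed by precomposition with
$\delta_{eH}$. Hence $\pi_0R(G)$ acts on $\pi_*\K^G_A(G/H)$ through its
restriction to $\pi_0R(H)$.

For a family $\cF$, we define $X_\cF$ in $\KK^G$ by the cofibre sequence
\begin{equation}\label{eq:XF}
\colim_{G_\cF\Orb}D^G\to\one\to X_\cF\ .
\end{equation}
The functor $\K^G(A\otimes-)$ preserves colimits by (K1). It therefore sends the
first map in \eqref{eq:XF} to the assembly map for $\cF$, and the cofibre of
this assembly map is $\K^G(A\otimes X_\cF)$.

\begin{lem}\label{lem:formal}
For every $H$ in $\cF$, we have $\Res^G_H(X_\cF)\simeq0$.
\end{lem}

\begin{proof}
A symmetric monoidal functor preserves duals, so
$\Res^G_HD^G(S)\simeq D^H(S)$ naturally in $S$. Let
$\widehat D:\PSh(H\Orb)\to\KK^H$ be the colimit preserving extension of
$D^H|_{H\Orb}$ to presheaves of spaces. For a finite $H$-set $T$, the presheaf
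$y(T):=\Hom_H(-,T)$ is the coproduct of the presheaves represented by the orbits
of $T$. As $D^H$ preserves finite coproducts, the natural map
$\widehat D(y(T))\to D^H(T)$ is an equivalence.

It thus suffices to show that $\colim_{S\in G_\cF\Orb}y(S)\to y(*)$ is an
equivalence. The value of its domain at $H/L$ is
$\colim_{S\in G_\cF\Orb}\Hom_G(G/L,S)$. Since $L$ belongs to $\cF$, this is the
colimit of a corepresentable functor, and hence contractible.
\end{proof}

\section{The cofibre of the assembly map}

\subsection{One-dimensional representations}

We identify a homomorphism $\chi:G\to U(1)$ with the class of the corresponding
representation $\C_\chi$ in $\pi_0R(G)$.

\begin{prop}[Proposition~\ref{prop:toe}]\label{prop:toe1}
Let $\chi:G\to U(1)$ be a homomorphism with kernel $N$. If $X$ in $\KK^G$
satisfies $\Res^G_N(X)\simeq0$, then $(1-\chi)_X$ is an equivalence.
\end{prop}

\begin{proof}
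Let $s$ be the shift $e_n\mapsto e_{n+1}$ on $\ell^2(\nat)$, let $\cT:=C^*(s)$,
and let $q:=1-ss^*$ be the projection onto $\C e_0$. We let $G$ act on
$\ell^2(\nat)$ by $ge_n:=\chi(g)^ne_n$. Then $g(s)=\chi(g)s$ and $g(q)=q$. The
Toeplitz extension
\begin{equation}\label{eq:toe}
0\to\mathbb K(\ell^2(\nat))\to\cT\to C(S^1)\to0
\end{equation}
is equivariant, where $G$ rotates the circle through the group
$\chi(G)\cong G/N$. It is semisplit by the map sending a function to its
Toeplitz operator. Let $i,j:\one\to\cT$ be the morphisms given by the
projections $1$ and $q$, respectively.

We first show that $j\otimes X$ is an equivalence. The orbit of $1$ in $S^1$ is
isomorphic to $G/N$, and its complement is isomorphic to $(0,1)\times G/N$. The
resulting sequence
\[
0\to C_0((0,1))\otimes C(G/N)\to C(S^1)\to C(G/N)\to0
\]
is semisplit by linear interpolation. By \eqref{eq:null}, its outer terms vanish
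after tensoring with $X$, so $C(S^1)\otimes X\simeq0$. The first map in
\eqref{eq:toe} therefore becomes an equivalence after tensoring with $X$. Now
$j$ is the composition of this map with the map
$\one\to\mathbb K(\ell^2(\nat))$ given by $q$, which is an equivalence by (K2).

Next, we have $\cT=q\cT\oplus s\cT$ as equivariant right $\cT$-modules, and
$1\otimes t\mapsto st$ is an equivariant isomorphism
$\C_\chi\otimes\cT\cong s\cT$. By (K2), this gives
\begin{equation}\label{eq:rel}
j=(1-\chi)\,i\qquad\text{in }\pi_0\K^G(\cT)\ .
\end{equation}
Thus the equivalence $j\otimes X$ factors as $(i\otimes X)\circ(1-\chi)_X$.
Hence $(1-\chi)_X$ has a left inverse. Since it is central, it is invertible.
\end{proof}

\subsection{Non-cyclic groups}

Let $\rho_H$ in $\pi_0R(G)$ be the class of the permutation representation
$L^2(G/H)$. The value of its character at $g$ is the number $n_H(g)$ of fixed
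points of $g$ on $G/H$.

\begin{lem}\label{lem:count}
Let $\varphi:\pi_0R(G)\to k$ be a ring homomorphism to a field. Assume that
$\varphi(\rho_H)=0$ for all proper subgroups $H$, and that $\varphi(\chi)\neq1$
for all non-trivial $\chi:G\to U(1)$. Then $G$ is cyclic.
\end{lem}

\begin{proof}
There is an element $g$ such that $n_H(g)=0$ in $k$ for all proper subgroups
$H$. Otherwise, choose for every $g$ a proper subgroup $H_g$ with
$n_{H_g}(g)\neq0$ in $k$. Then
\[
\prod_{g\in G}\bigl(n_{H_g}(g)-\rho_{H_g}\bigr)
\]
is zero in $\pi_0R(G)$ because its character vanishes, but its image under
$\varphi$ is non-zero.

Fix such an element $g$. If $k$ has characteristic zero, then
$n_{\langle g\rangle}(g)\geq1$ forces $\langle g\rangle=G$. So assume that $k$
has characteristic $p>0$. Write $\langle g\rangle=C\times P$, where $P$ is a
$p$-group and $p\nmid|C|$. Let $N$ be the normalizer of $C$ in $G$, and choose
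$C\subseteq H\subseteq N$ such that $H/C$ is a Sylow $p$-subgroup of $N/C$. Then
$C$ is the only subgroup of $H$ of order $|C|$, so that
\[
(G/H)^C=\{xH\mid x^{-1}Cx\subseteq H\}=N/H\ .
\]
The fixed points of $g$ on $G/H$ are the fixed points of the $p$-group $P$ on
this set. Consequently,
\[
n_H(g)\equiv[N:H]\not\equiv0\pmod p\ .
\]
By the choice of $g$, we get $H=G$. Thus $C$ is normal and $G/C$ is a $p$-group.
If $G/C$ were non-trivial, then $G$ would admit a homomorphism $\chi$ of order
$p$ to $U(1)$. But $\varphi(\chi)^p=1$ implies $\varphi(\chi)=1$ in
characteristic $p$. Hence $G=C$.
\end{proof}

\begin{prop}\label{prop:noncyc}
Assume that $G$ is not cyclic. If $X$ in $\KK^G$ satisfies
$\Res^G_H(X)\simeq0$ for all proper subgroups $H$, then $X\simeq0$.
\end{prop}

\begin{proof}
Assume that $X\not\simeq0$. Then the centre of $\pi_0\map_{\KK^G}(X,X)$ is a
non-zero commutative ring. We let $k$ be one of its residue fields, and we let
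$\varphi(r)$ be the image of $r_X$ in $k$.

If $\chi$ is non-trivial, then $(1-\chi)_X$ is a central unit by
Proposition~\ref{prop:toe1}, so $\varphi(\chi)\ne1$. If $H$ is a proper
subgroup, then by (K2) the morphism $\rho_H$ is the composition
\[
\one\to C(G/H)\to\mathbb K(L^2(G/H))\simeq\one\ ,
\]
where the two arrows are the unital inclusions. By \eqref{eq:null}, it follows
that $(\rho_H)_X=0$, so $\varphi(\rho_H)=0$. Now Lemma~\ref{lem:count} shows
that $G$ is cyclic, a contradiction.
\end{proof}

\subsection{Localization}

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:main1}
The cofibre sequences \eqref{eq:ass} and \eqref{eq:loc} of functors from $\KK^G$
to $\Mod_{R(G)}(\Sp)$ are equivalent, by an equivalence which is the identity on
the middle term.
\end{theorem}

\begin{proof}
We first show that $\xi$ acts invertibly on the third term of \eqref{eq:ass},
which is $\K^G(-\otimes X_{\prp})$. By Lemma~\ref{lem:formal}, the restrictions
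of $X_{\prp}$ to all proper subgroups vanish. If $G$ is not cyclic, then
$X_{\prp}\simeq0$ by Proposition~\ref{prop:noncyc}. If $G$ is cyclic, then
$V\cong\bigoplus_{\chi\ne1}\C_\chi$. Hence $\xi=\prod_{\chi\neq1}(1-\chi)$, and
every factor acts invertibly on $X_{\prp}$ by Proposition~\ref{prop:toe1}.

We next show that inverting $\xi$ annihilates the first term of \eqref{eq:ass}.
For a proper subgroup $H$, the space of $H$-fixed vectors in $V$ has dimension
$[G:H]-1>0$. Since $\Lambda_{-1}$ takes direct sums to products and vanishes on
the trivial line, $\xi$ restricts to zero in $\pi_0R(H)$. By \eqref{eq:values},
it acts by zero on $\pi_*\K^G_A(G/H)$, so $\K^G_A(G/H)[\xi^{-1}]\simeq0$. The
claim follows because inverting $\xi$ commutes with colimits.

In the commutative square of functors
\[
\xymatrix{
\K^G_-(*)\ar[r]\ar[d]&\Cof^G(-)\ar[d]^{\simeq}\\
\K^G_-(*)[\xi^{-1}]\ar[r]^-{\simeq}&\Cof^G(-)[\xi^{-1}]
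}
\]
the right map is an equivalence by the first step, and the lower map is an
equivalence by the second. Thus the second maps of \eqref{eq:ass} and
\eqref{eq:loc} are equivalent under $\K^G_-(*)$. Taking fibres finishes the
proof.
\end{proof}

\subsection{Reduction to cyclic subgroups}

\begin{kor}[Corollary~\ref{kor:cyc}]\label{kor:cyc1}
We have $X_{\Cyc}\simeq0$. In particular, the assembly map
$\colim_{G_{\Cyc}\Orb}\K^G_A\to\K(A\rtimes_rG)$ is an equivalence for every $A$
in $\KK^G$.
\end{kor}

\begin{proof}
Otherwise, let $H$ be a minimal subgroup with
$\Res^G_H(X_{\Cyc})\not\simeq0$. By Lemma~\ref{lem:formal}, it is not cyclic.
This contradicts Proposition~\ref{prop:noncyc} for the group $H$.
\end{proof}

\section{The case of \texorpdfstring{$p$}{p}-groups}

\subsection{The free orbit}

As in \cite{Bun}, the map in Theorem~\ref{thm:p} is the assembly map for the
family consisting of the trivial subgroup. The orbit category of this family is
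$BG$, and the next lemma identifies the domain. We let $G$ act on the free orbit
such that it acts on $C(G)$ by right translations.

\begin{lem}\label{lem:free}
There is an equivalence $\K^G_A(G)\simeq\K(\widehat{\Res}{}^G(A))$ of spectra
with $G$-action, which is natural in $A$.
\end{lem}

\begin{proof}
The functor $\widehat{\Res}{}^G$ makes the restriction map
\[
\K^G_A(G)\simeq\map_{\KK^G}(C(G),A)\to
\map_{\KK}\bigl(\Res^G_{\{e\}}(C(G)),\Res^G_{\{e\}}(A)\bigr)
\]
equivariant for $G\times G$. Here the first factor acts on both sides through
the right translations on $C(G)$. The second factor acts trivially on the
domain, and it acts on the codomain through the left translations on $C(G)$ and
the action on $A$.

The diagonal subgroup acts on $C(G)$ by conjugation and therefore fixes
$\delta_e$. So precomposition with $\delta_e:\C\to C(G)$ gives a $G$-equivariant
map $\K^G_A(G)\to\K(\widehat{\Res}{}^G(A))$. Its underlying map is the
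equivalence \eqref{eq:values}.
\end{proof}

\subsection{\texorpdfstring{$p$}{p}-completion}

We write $M/n$ for the cofibre of multiplication by $n$ on $M$. The
$p$-completion $M\mapsto\lim_nM/p^n$ is exact and annihilates the spectra on
which $p$ acts invertibly.

\begin{theorem}[Theorem~\ref{thm:p}]\label{thm:p1}
If $G$ is a finite $p$-group and $A$ is in $\KK^G$, then $p$ acts invertibly on
the cofibre of the assembly map
\[
\colim_{BG}\K(\widehat{\Res}{}^G(A))\to\K(A\rtimes_rG)\ .
\]
In particular, the $p$-completion of this map is an equivalence.
\end{theorem}

\begin{proof}
Let $\cF$ consist of the trivial subgroup. The cofibre is
$\K^G(A\otimes X_\cF)$, so it suffices to show that $X_\cF/p\simeq0$. Otherwise,
let $H$ be a minimal subgroup such that $Y:=\Res^G_H(X_\cF/p)$ is non-zero. By
Lemma~\ref{lem:formal}, the $p$-group $H$ is non-trivial, so there is a
homomorphism $\chi:H\to U(1)$ of order $p$.

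By the minimality of $H$ and Proposition~\ref{prop:toe1}, the element $1-\chi$
acts invertibly on $Y$. Since $(1-\chi)^p\equiv1-\chi^p=0$ modulo $p$ in
$\pi_0R(H)$, so does $p$. On the other hand, $p^2$ acts by zero on any cofibre
of multiplication by $p$. Hence $Y\simeq0$, a contradiction.
\end{proof}

\end{document}
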